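\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\0{{\bar 0}}
\def\1{{\bar 1}}
\def\CC{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\lv{\mathfrak{l}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\gl{\mathfrak{gl}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\def\RG{\mathrm{R}\Gamma}
\def\RInd{\operatorname{RInd}}
\def\Lotimes{\otimes^{\mathrm L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
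\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\atyp}{atyp}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Localization at atypical central characters]{Localization of Lie superalgebras at atypical central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Beilinson-Bernstein localization theorem, in descent form, for the basic classical and queer Lie superalgebras at every central character. The full flag supervariety has to be replaced by a partial one. We show that, near a given central character, modules are naturally direct summands of the derived global sections of their localizations on $G/P$ if and only if the defect of the Levi subalgebra is at least the degree of atypicality. It follows that the derived category of all modules is equivalent to a category of descent data on ordinary $\cD$-modules equipped with finitely many odd operators.
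\end{abstract}

\maketitle

\section{Introduction}

In this article, we extend Beilinson-Bernstein localization \cite{BB} to arbitrary modules over a basic classical or queer Lie superalgebra $\g$, with no restriction on the central character. Atypical blocks of category $\cO$ have been understood through higher representation theory. For example, the type C blocks for $\q_n(\CC)$ are tensor product categorifications \cite{BD}. What has been missing is a counterpart of the geometric theory that applies to all modules over a reductive Lie algebra at once.

Penkov \cite{P3} established localization on the full flag supervariety for typical central characters. Serganova \cite{Se} treated atypical central characters under a genericity hypothesis, using partial flag supervarieties. We know of no earlier result that covers every central character. The naive statement fails already for $\gl_{1|1}(\CC)$, whose trivial module is not a direct summand of the global sections of any twisted $\cD$-module on the flag supervariety. For the related failure of the Bott-Borel-Weil theorem, see \cite{C, SSn}.

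Let $P$ be a parabolic subgroup of the supergroup $G$ of $\g$, with Levi subalgebra $\lv$. Let $\cD$ be the sheaf of differential operators on $G/P$ with coefficients in $U(\lv)$. Localization $\Loc := \cD \Lotimes_{U(\g)} -$ is left adjoint to $\RG$. Our main theorem asserts that the unit
$$
M \longrightarrow \RG(G/P, \Loc M)
$$
has a natural retraction in a Zariski neighborhood of a central character $\chi_\la$ if and only if
$$
\atyp(\la) \leq \df(\lv),
$$
that is, the degree of atypicality is at most the defect of $\lv$. In that case, $\Loc$ identifies the derived category of $\g$-modules over this neighborhood with the category of comodules over $\Loc \circ \RG$. When $\lv$ has the same defect as $\g$, this holds for all $\g$-modules simultaneously. One may take $\lv$ to be built from a Cartan subalgebra and copies of $\gl_{1|1}(\CC)$, or of $\q_2(\CC)$ in the queer case, so that the geometric side is very concrete.

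For reductive Lie algebras, this form of localization is due to Ben-Zvi and Nadler \cite{BN}, and we borrow from them the use of a Calabi-Yau trace. Our minimal Levi subalgebras are those suggested by the detecting subalgebras of \cite{BKN}, the parabolics of \cite{GGNW} and the splitting subgroups of \cite{SSh}, all of which concern rational $G$-modules. The criterion itself is modelled on Higman's criterion for blocks of finite groups. The new ingredient is a transfer from the center of $U(\lv)$ to the center of $U(\g)$, which we compute exactly with the help of Gorelik's anticenter.

We should be clear about what is not proved. The theorem is a descent statement, and not an equivalence with the category of all $\cD$-modules. We do not give generators and relations for the comonad, and we obtain no new character formula.

The sections fit together in the following way.
\begin{itemize}
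\item In section 2, we recall the center and anticenter of $U(\g)$. Then we introduce an operator $\tr$ on polynomials, and show that the common zeros of its image are the weights of atypicality greater than $\df(\lv)$.
\item In section 3, we construct a morphism of bimodules $\RG(G/P,\cD) \to U(\g)$ from Serre duality and a Koszul complex. We prove that it induces $\tr$ on centers, and that every bimodule homomorphism induces $\tr$ up to a polynomial factor.
\item In section 4, we deduce the localization theorem and rewrite its geometric side in terms of ordinary $\cD$-modules. We end with applications to the Harish-Chandra homomorphism in higher cohomology, the Grothendieck-Springer map, and the type C blocks.
\end{itemize}

\section{Central characters}

We work over $\CC$. Modules are supermodules, morphisms are even, and natural transformations commute with the parity switch. Let $G$ be one of $GL_{m|n}$, $SOSp_{m|2n}$, a connected supergroup of type $D(2,1;\alpha)$, $F(4)$ or $G(3)$, or $Q_n$. We call the last case {\em queer} and the others {\em basic}. Let $\g$ be the Lie superalgebra of $G$, and let $U := U(\g)$, with its PBW filtration $U_{\leq k}$.

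\subsection{Roots}
Fix a Cartan subalgebra $\h$ of $\g_\0$. Let $W$ be the Weyl group of $\g_\0$, and $R := \CC[\h^*]$. In the queer case, each root $\eps_i-\eps_j$ is listed twice, once with each parity. To a root $\gamma$ we attach a linear form $h_\gamma \in R$. In the basic case, $h_\gamma(\la) := (\la,\gamma)$. In the queer case, for $\gamma = \eps_i-\eps_j$, we set
$$
h_\gamma(\la) := \begin{cases} \la_i-\la_j & \text{if $\gamma$ is even,}\\ \la_i+\la_j & \text{if $\gamma$ is odd.}\end{cases}
$$
In all cases, $w h_\gamma = h_{w\gamma}$ and $h_{-\gamma} = \pm h_\gamma$.

An odd root $\beta$ is {\em isotropic} if $2\beta$ is not a root, and a root $\gamma$ is {\em orthogonal} to $\beta$ if $h_\gamma(\beta) = 0$. An {\em iso-set} is a set $\Sigma$ of pairwise orthogonal isotropic roots, no two of which are proportional. We write $\Sigma^\perp \subseteq \h^*$ for the common kernel of the $h_\beta\:(\beta \in \Sigma)$. The following facts are seen by inspecting the root systems; cf. \cite{GHSS}.
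\begin{itemize}
\item[(I1)] Iso-sets of the same size are $W$-conjugate, up to changing the signs of their elements.
\item[(I2)] The only roots in the span of $\Sigma$ are the elements of $\pm\Sigma$ (with both parities in the queer case).
\item[(I3)] For an even root $\alpha$, the form $h_\alpha$ does not vanish identically on $\Sigma^\perp$.
\end{itemize}
The {\em atypicality} $\atyp(\la)$ of $\la \in \h^*$ is the largest size of an iso-set $\Sigma$ with $\la \in \Sigma^\perp$.

Fix a cocharacter of the maximal torus, viewed as an element $\zeta \in \h$. Let $\lv$ be its centralizer in $\g$, and $\n$ be the sum of its positive eigenspaces. Let $P = L \ltimes N$ be the parabolic subgroup with Lie superalgebra $\p = \lv \oplus \n$, and $W_L \leq W$ be the Weyl group of $\lv_\0$. The {\em defect} $\df(\lv)$ is the largest size of an iso-set of roots of $\lv$. For instance, $\bigoplus_i \gl_{a_i|b_i}$ has defect $\sum_i \min(a_i,b_i)$, and $\bigoplus_i \q_{a_i}$ has defect $\sum_i \lfloor a_i/2 \rfloor$. Set
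$$
d := \dim \n_\0, \qquad e := \dim \n_\0 - \dim \n_\1.
$$

\subsection{Center and anticenter}
Let $Z_L$ be the center of $U(\lv)$. Its {\em anticenter} $Z_L'$ is spanned by the homogeneous $a \in U(\lv)$ such that $xa = (-1)^{|x|(|a|+1)} ax$ for all homogeneous $x \in \lv$. We drop the subscript when $L = G$. A product of two anticentral elements of the same parity is central.

Choose a triangular decomposition of $\g$ whose negative part contains $\n$. Let $\theta$ be the Harish-Chandra projection from the centralizer of $\h$ in $U$ to the enveloping algebra of the Cartan subalgebra of $\g$, followed by the $\rho$-shift. The target is $R$ in the basic case, and a Clifford algebra over $R$ in the queer case. If $y \in U$ commutes with $\h$, there is a unique $\bar y \in U(\lv)$ with $y - \bar y \in \n U$, and $\theta(\bar y) = \theta(y)$. The map $y \mapsto \bar y$ sends $Z$ to $Z_L$ and $Z'$ to $Z_L'$.

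Let $t_L$ be the product of the $h_\beta$ over the positive odd roots $\beta$ of $\lv$. In the queer case, we multiply this also by the product of the $n$ odd diagonal matrix units. In all cases, $t_L^2$ is a non-zero element of $R^{W_L}$. Put $t := t_G$.

The next theorem collects known results. They are proved in the cited papers for the indecomposable summands of $\lv$, and pass to direct sums. They are not affected by using the $\rho$-shift of $\g$ rather than that of $\lv$.

\begin{theorem}[Sergeev, Kac, Gorelik, Bell]\label{center}
For any $L$, including $L=G$, the following hold.
\begin{enumerate}
\item \cite{S1, S2, G2} The map $\theta$ identifies $Z_L$ with the algebra of all $f \in R^{W_L}$ such that $f(\la+c\beta) = f(\la)$ whenever $\beta$ is an isotropic root of $\lv$, $h_\beta(\la)=0$ and $c \in \CC$. This identifies the PBW filtration with the filtration by degree.
\item \cite{G1, G3} The map $\theta$ identifies $Z_L'$ with $t_L R^{W_L}$.
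\item \cite{Be} The algebra $U(\lv)$ is prime. In particular, non-zero homogeneous elements of $Z_L$ and $Z_L'$ are not zero divisors.
\end{enumerate}
\end{theorem}

From now on, we regard $Z \subseteq Z_L \subseteq R$ as algebras of polynomials. The central character $\chi_\la$ is evaluation at $\la$. Let $T \in Z'$ be the element with $\theta(T) = t$.

\subsection{Symmetrization}
Let $J_\0$ and $J_\1$ be the products of the $h_\gamma$ over the even and the odd roots of $\n$, respectively. Both are $W_L$-invariant. The ratio $J := J_\1/J_\0$ is homogeneous of degree $-e$, and $t = \pm t_L J_\1$. For a $W_L$-invariant rational function $\phi$, define
\begin{equation}\label{trdef}
\partial(\phi) := \sum_{w \in W/W_L} w(\phi/J_\0), \qquad
\tr(\phi) := \sum_{w \in W/W_L} w(\phi J) = \partial(\phi J_\1).
\end{equation}
Since $t^2$ is $W$-invariant, we have that
\begin{equation}\label{ghosttr}
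\tr(t_L^2 J_\1 \phi) = t^2\,\partial(\phi).
\end{equation}
By \cite{D}, the operator $\partial$ sends $R^{W_L}$ to $R^W$, and $(\phi,\psi) \mapsto \partial(\phi\psi)$ is a perfect pairing on the free $R^W$-module $R^{W_L}$.

The following lemma is a shadow of the Duflo-Serganova functor \cite{GHSS}.

\begin{lemma}\label{cancel}
Let $\Sigma$ be an iso-set of roots of $\lv$. The restriction of $J$ to $\Sigma^\perp$ is unchanged if we omit the factors $h_\gamma$ for all $\gamma$ that fail to be orthogonal to some element of $\Sigma$.
\end{lemma}

\begin{proof}
The restriction makes sense by (I3). Take $\beta \in \Sigma$.

In the basic case, choose root vectors $x_{\pm\beta} \in \lv$. Their bracket acts invertibly on the span of the root spaces $\g_\gamma \subseteq \n$ with $\gamma$ not orthogonal to $\beta$. So $x_\beta$, which has square zero, is acyclic there. These roots therefore fall into pairs $\{\gamma,\gamma+\beta\}$ of opposite parity. As $h_{\gamma+\beta} = h_\gamma$ on $\Sigma^\perp$, each pair cancels from $J$. The span of the remaining root spaces is stable under the root vectors for the other elements of $\pm\Sigma$, so we can repeat the argument.

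In the queer case, let $\beta = \eps_i-\eps_j$. The roots of $\n$ that join an index $k$ to $i$ or $j$ contribute $\frac{(\la_k+\la_i)(\la_k+\la_j)}{(\la_k-\la_i)(\la_k-\la_j)}$, which is $1$ when $\la_i+\la_j=0$.
\end{proof}

\begin{lemma}\label{lands}
We have that $\tr(Z_L) \subseteq Z$.
\end{lemma}

\begin{proof}
For $f \in Z_L$, we know already that $\tr(f) \in R^W$. Let $\beta$ be an isotropic root, and restrict the terms $w(fJ)$ to the hyperplane $h_\beta=0$, which is possible by (I3). If $w^{-1}\beta$ is not a root of $\lv$, then $h_\beta$ divides $wJ_\1$ and the term vanishes. Otherwise, the term is invariant under translation by $\beta$. This is true of $wf$ by Theorem~\ref{center}(1), and of $wJ$ by Lemma~\ref{cancel}.
\end{proof}

Both lemmas remain true, with the same proofs, when $\g$ is replaced by a Levi subalgebra. For a parabolic $P' \leq P$ with Levi subgroup $L' \leq L$, we thus have operators $\tr^L_{L'}:Z_{L'} \to Z_L$ and $\tr^G_{L'}:Z_{L'} \to Z$. It is immediate from (\ref{trdef}) that $\tr^G_{L'} = \tr \circ \tr^L_{L'}$.

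\begin{theorem}\label{zeros}
Let $\la \in \h^*$.
\begin{enumerate}
\item If $\atyp(\la) > \df(\lv)$, then $\tr(\phi)$ vanishes at $\la$ for all $\phi \in R^{W_L}$.
\item If $\atyp(\la) \leq \df(\lv)$, there is $f \in Z_L$ such that $\tr(f)$ does not vanish at $\la$.
\item If $\df(\lv) = \df(\g)$, there is $f \in Z_L$, homogeneous of degree $e$, with $\tr(f)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose an iso-set $\Sigma$ with $\la \in \Sigma^\perp$ and $|\Sigma| > \df(\lv)$. For each $w$, some element of $w^{-1}\Sigma$ is not a root of $\lv$, so $wJ_\1$ vanishes on $\Sigma^\perp$. By (I3), the polynomial $\tr(\phi)$ vanishes on $\Sigma^\perp$ too.

(2) Choose an iso-set $\Sigma$ of roots of $\lv$ of size $\atyp(\la)$. By (I1), we may assume that $\la \in \Sigma^\perp$. Add a generic cocharacter annihilating $\Sigma$ to a large multiple of $\zeta$. By (I2), this defines a parabolic $P' \leq P$ whose Levi subalgebra has roots $\pm\Sigma$. It suffices to find $f' \in Z_{L'}$ such that $\tr^G_{L'}(f')$ does not vanish at $\la$, since we may then take $f := \tr^L_{L'}(f')$. So we assume that $P = P'$.

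Let $\Psi$ be the set of roots of $\n$ that are orthogonal to all elements of $\Sigma$. Let $f$ be the product of the $h_\gamma$ over those $\gamma \in \Psi$ that are either isotropic, or even and not twice a root. Each factor is $W_L$-invariant and invariant under translation by $\Sigma$, so $f \in Z_L$. A non-isotropic odd root $\gamma \in \Psi$ and its double together contribute the constant $\frac12$ to $J$. Hence, by Lemma~\ref{cancel}, the restriction of $fJ$ to $\Sigma^\perp$ is a positive multiple of
$$
Q := \prod_{\text{isotropic }\gamma \in \Psi} h_\gamma^2.
$$
This product contains one factor for each pair $\pm\gamma$ of isotropic roots that are orthogonal to $\Sigma$ and do not lie in $\pm\Sigma$. So $Q$ is fixed by the stabilizer of $\pm\Sigma$ in $W$. As in (1), the terms of $\tr(f)$ indexed by $w$ outside this stabilizer vanish on $\Sigma^\perp$. Therefore, $\tr(f)$ restricts on $\Sigma^\perp$ to a positive multiple of $Q$. Finally, $Q(\la) \neq 0$ by the maximality of $\Sigma$.

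(3) Apply the construction in (2) with $|\Sigma| = \df(\g)$. Then $Q = 1$, so $\tr(f)$ is a homogeneous polynomial whose restriction to $\Sigma^\perp$ is a non-zero constant. Hence, it is constant, and $f$ has degree $e$.
\end{proof}

\begin{example}
For $G = GL_{1|1}$ and $P$ a Borel subgroup, $\tr$ is multiplication by $\pm h_\beta$ for the odd root $\beta$. For $L = (GL_{1|1})^n$ in $GL_{n|n}$, and for $L = (Q_2)^n$ in $Q_{2n}$, the proof above gives $\tr(1) = n!$. These are degenerate forms of the denominator identities in \cite{KW}.
\end{example}

\section{The transfer}

Let $X := G/P$. It is a smooth proper superscheme whose underlying variety has dimension $d$. In this section, we realize the operator $\tr$ geometrically.

\subsection{Differential operators}
For a $P$-module $E$, let $\cL(E)$ be the associated sheaf on $X$. The functor $\cL$ is exact, and the cohomology of $\cL(E)$ is computed by the derived functor $\RInd E$ of induction from $P$ to $G$.

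Let $\cM(P)$ be the category of rational $P$-modules $E$ with a right $U$-action such that $E \otimes U \to E$ is a $P$-module homomorphism, where $P$ acts on $U$ by the adjoint action. Such an $E$ is a $(U(\p),U)$-bimodule: the left action is the sum of the right action and the derivative of the $P$-action. In particular, the objects of $\cM(G)$ are $U$-bimodules. By the tensor identity, we have a functor
$$
\RInd:D^+(\cM(P)) \to D^+(\cM(G)).
$$
The underlying complex of bimodules of $\RInd E$ is the \v{C}ech complex of $\cL(E)$ for a finite affine cover.

Let $\cD$ be the sheaf on $X$ of $L$-invariant differential operators on the $L$-torsor $G/N \to X$. As usual, it is the quotient of the smash product $\cO_X \otimes U = \cL(U)$ by the ideal generated by $\cL(\n)$. Thus, $\cD = \cL(U/\n U)$. Set
$$
A := \RInd(U/\n U),
$$
so that $H^0(A) = \Gamma(X,\cD)$. Let $\eta:U \to A$ be the morphism adjoint to the quotient map $U \to U/\n U$.

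Left multiplication by $f \in Z_L$ is an endomorphism of $U/\n U$ in $\cM(P)$. We denote the induced endomorphism of $A$ by $f$ too, and also write $f$ for the $G$-invariant section $f(\eta(1))$ of $\cD$. For $y \in Z$, the section $\eta(y)$ is $\bar y$.

\subsection{Homomorphisms of bimodules}
The anticenter places a strong constraint on bimodule homomorphisms out of $\Gamma(X,\cD)$.

\begin{lemma}\label{divide}
For $a \in Z_L'$, there is $s \in \Gamma(X,\cD)$ such that $sT$ is the section defined by $a\bar T \in Z_L$.
\end{lemma}

\begin{proof}
For homogeneous $y \in U$, we have that $yT = \pm Ty \equiv \pm \bar T y \pmod{\n U}$. As $U/\n U$ is a free left $U(\lv)$-module, Theorem~\ref{center}(3) shows that right multiplication by $T$ is injective on it.

The ideal $UT$ is two-sided, hence $G$-stable, and it is free of rank one as a left $U$-module. So the multiplication map $(U/\n U) \otimes_U UT \to U/\n U$ is an injective homomorphism of $P$-modules. Applying $\cL$, we see that right multiplication by $T$ maps $\cD$ isomorphically onto $\cL((U/\n U)T)$. The $P$-invariant vector $a \bar T \equiv aT \pmod{\n U}$ lies in $(U/\n U)T$, so it defines a global section of this subsheaf.
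\end{proof}

\begin{lemma}\label{kappa}
Let $0 \neq z \in Z$, and let $\tau:\Gamma(X,\cD) \to U[z^{-1}]$ be a homomorphism of $U$-bimodules. There is $\kappa \in R^{W_L}[z^{-1}]$ such that $\tau(f) = \tr(\kappa f)$ for all $f \in Z_L$.
\end{lemma}

\begin{proof}
Invariant sections commute with $U$, so $\tau$ restricts to a $Z$-linear map $Z_L \to Z[z^{-1}]$. Since $t^2R^W \subseteq Z$ and $t_L^2 R^{W_L} \subseteq Z_L$, the fields of fractions of $Z$ and $Z_L$ are those of $R^W$ and $R^{W_L}$. Call them $K$ and $K_L$. The extension $K_L/K$ is finite and separable, so $K \otimes_Z Z_L = K_L$, and every $K$-linear map $K_L \to K$ is the field trace precomposed with a multiplication. Hence, $\tau(f) = \tr(\kappa f)$ for a unique $\kappa \in K_L$.

Take $\phi \in R^{W_L}$. By Theorem~\ref{center}(2), there is $a \in Z_L'$ with $\theta(a) = t_L \phi$. Then $f := a \bar T$ is the polynomial $\pm t_L^2 J_\1 \phi$. For $s$ as in Lemma~\ref{divide}, we have that $\tau(f) = \tau(s) T$. Here, $\tau(f)$ is central, while $T$ is anticentral and not a zero divisor. It follows that $\tau(s)$ is anticentral, so it belongs to $Z'[z^{-1}]$. By Theorem~\ref{center}(2) again, $\tau(f) \in t^2 R^W[z^{-1}]$.

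On the other hand, $\tau(f) = \pm t^2 \partial(\kappa\phi)$ by (\ref{ghosttr}). We have shown that $\partial(\kappa\phi) \in R^W[z^{-1}]$ for all $\phi \in R^{W_L}$. As the pairing defined by $\partial$ is perfect, this implies that $\kappa \in R^{W_L}[z^{-1}]$.
\end{proof}

\subsection{Construction of the trace}
Let $\omega$ be the one-dimensional $P$-module $\operatorname{Ber}(\g/\p)^*$. Its weight is the sum of the even roots of $\n$ minus the sum of the odd ones, and its parity is that of $\dim \n_\1$. The sheaf $\cL(\omega)$ is the dualizing sheaf of $X$. By Serre duality \cite{OP, BHP}, there is a $G$-invariant linear map $\int:H^d(X,\cL(\omega)) \to \CC$ such that the resulting pairing
\begin{equation}\label{serre}
H^0(X,\cL(E^*)) \otimes H^d(X,\cL(\omega \otimes E)) \to \CC
\end{equation}
is perfect for each finite-dimensional $P$-module $E$. Since cohomology vanishes above degree $d$, we may view $\int$ as a morphism $(\RInd \omega)[d] \to \CC$ in the derived category of $G$-modules.

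Let $C$ be the Chevalley-Eilenberg complex computing the cohomology of $\n$ with coefficients in $U$, where $\n$ acts by left multiplication. So $C^i = (\bigwedge^i \n)^* \otimes U$, with exterior powers taken in the super sense. This is a complex in $\cM(P)$ whose terms are free right $U$-modules of finite rank. It is filtered by the $P$-stable subcomplexes
$$
C^i_{\leq k} := (\textstyle\bigwedge^i \n)^* \otimes U_{\leq k+i}.
$$
Give $U/\n U$ the quotient of the PBW filtration.

\begin{lemma}\label{koszul}
The complexes $C$ and $C_{\leq k}$ have cohomology only in degree $d$. There is an isomorphism $\omega \otimes H^d(C) \cong U/\n U$ in $\cM(P)$ which restricts to isomorphisms $\omega \otimes H^d(C_{\leq k}) \cong (U/\n U)_{\leq k+e}$.
\end{lemma}

\begin{proof}
The complex $\gr C$ is the Koszul complex for the action of $\n$ on $S(\g)$. It is the tensor product of $S(\g/\n)$ and one factor for each vector $x$ in a homogeneous basis of $\n$. For even $x$, this factor is $\CC[x] \stackrel{x}{\to} \CC[x]$, with one-dimensional cohomology in degree $1$. For odd $x$, it is the infinite complex $\bigwedge(x) \stackrel{x}{\to} \bigwedge(x) \stackrel{x}{\to}\cdots$, whose cohomology is spanned by $x$ in degree $0$. So the cohomology of $\gr C$ is concentrated in degree $d$. It is free over $S(\g/\n)$ on one generator, which has filtration degree $-e$ and the weight and parity of $\omega^*$.

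The filtration is exhaustive and bounded below in each cohomological degree. This gives the first assertion, and shows that $H^d(C_{\leq -e}) \cong \omega^*$. Let $v$ span this space. Then $v\n \subseteq \CC v$, so $v \n = 0$ on considering the eigenvalues of $\zeta$. The map $y \mapsto vy$ induces the required isomorphism, since it does so on associated graded modules.
\end{proof}

Projection onto $C^0 = U$ is a map of complexes $C \to U$. Using Lemma~\ref{koszul} and the tensor identity, we can now define
\begin{equation}\label{epsdef}
\eps:A \cong \RInd(\omega \otimes C)[d] \longrightarrow (\RInd\omega)[d] \otimes U \stackrel{\int}{\longrightarrow} U.
\end{equation}
This is a morphism in $D^+(\cM(G))$. We use the same letter for the bimodule homomorphism $\Gamma(X,\cD) \to U$ that it induces on $H^0$. For $f \in Z_L$, the endomorphism $\eps \circ f \circ \eta$ of $U$ is multiplication by the central element $\eps(f)$. We call $f \mapsto \eps(f)$ the {\em transfer}.

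\subsection{Computation of the transfer}
We need only two qualitative facts about $\eps$.

\begin{lemma}\label{degree}
If $f \in Z_L$ has degree at most $k$, then $\eps(f)$ has degree at most $k-e$.
\end{lemma}

\begin{proof}
By Theorem~\ref{center}(1), $f$ defines a $P$-invariant vector in $(U/\n U)_{\leq k}$. By Lemma~\ref{koszul}, this module is quasi-isomorphic to $\omega \otimes C_{\leq k-e}[d]$. The projection $C \to U$ sends $C_{\leq k-e}$ into $U_{\leq k-e}$. The remaining maps in (\ref{epsdef}) are natural in the $G$-module $U$, so $\eps(f) \in U_{\leq k-e}$.
\end{proof}

\begin{lemma}\label{nonzero}
There is $f \in Z_L$ with $\eps(f) \neq 0$.
\end{lemma}

\begin{proof}
Let $M$ be a finite-dimensional irreducible $G$-module that is projective, hence also injective. Any sufficiently generic dominant weight provides one; see \cite{P2}. As $M$ is a summand of $U \otimes_{U(\g_\0)} M$, it has finite projective dimension over $U$. So it has a finite resolution by $G$-equivariant left $U$-modules that are projective over $U$. We use this resolution to apply $-\Lotimes_U M$, an operation which commutes with $\RInd$. Lemma~\ref{koszul} gives
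$$
K := (U/\n U) \Lotimes_U M \cong \omega \otimes (C \otimes_U M)[d]
$$
in the bounded derived category of $P$-modules. In particular, $H^{i-d}(K) = \omega \otimes H^i(\n,M)$.

The largest eigenvalue of $\zeta$ on $M$ occurs on the irreducible $L$-module $M^\n = H^0(\n,M)$. All of its eigenvalues on $H^i(\n,M)$ for $i>0$ are smaller. Viewed as an element of $Z_L$, $\zeta$ defines an endomorphism of $K$ that induces its usual action on cohomology. Therefore, some polynomial $f$ in $\zeta$ acts on $K$ as an idempotent with image $\omega \otimes M^\n[d]$. The central element $\eps(f)$ then acts on $M$ as a composite
$$
M \stackrel{\alpha}{\longrightarrow} H^d(X,\cL(\omega \otimes M^\n)) \stackrel{\beta}{\longrightarrow} M.
$$
We will show that $\beta$ is an isomorphism and $\alpha \neq 0$.

The map $\beta$ is induced by the inclusion $M^\n \hookrightarrow M$ followed by $\int$. By (\ref{serre}), it is dual to the natural map $M^* \to \Ind (M^\n)^*$, which is non-zero. A module induced from an irreducible $L$-module has irreducible socle if it is non-zero, and $M^*$ is irreducible and injective. So this map is an isomorphism.

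Let $u:M \to K$ be induced by $U \to U/\n U$. By Frobenius reciprocity and the projectivity of $M$, to show that $\alpha \neq 0$ it suffices to show that $f \circ u \neq 0$. We may check this in the derived category of $U(\p)$-modules. There, $K$ is the inflation of $U(\lv) \Lotimes_{U(\p)} M$, and $u$ is the unit of the adjunction between $U(\lv) \Lotimes_{U(\p)} -$ and inflation. Under this adjunction, $f \circ u$ corresponds to the action of $f$ on $U(\lv) \Lotimes_{U(\p)} M$. That is non-zero on cohomology.
\end{proof}

\begin{theorem}\label{transfer}
After rescaling $\int$, we have that $\eps(f) = \tr(f)$ for all $f \in Z_L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{kappa} with $z=1$, there is $\kappa \in R^{W_L}$ such that $\eps(f) = \tr(\kappa f)$. It is non-zero by Lemma~\ref{nonzero}. Let $\kappa'$ be its homogeneous component of top degree. Choose a homogeneous $\phi \in R^{W_L}$ with $\partial(\kappa'\phi) \neq 0$, and set $f := t_L^2 J_\1 \phi \in Z_L$. By (\ref{ghosttr}), $\eps(f) = t^2 \partial(\kappa\phi)$ has degree
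$$
\deg t^2 + \deg\kappa + \deg\phi - d = \deg f - e + \deg \kappa.
$$
Lemma~\ref{degree} now shows that $\kappa$ is a constant.
\end{proof}

\section{Localization}

For $0 \neq z \in Z$, write $U_z := U[z^{-1}]$ and $\cD_z := \cD[z^{-1}]$. Let $D(U_z)$ and $D(\cD_z)$ be the unbounded derived categories of left $U_z$-modules and of quasi-coherent left $\cD_z$-modules. If $z(\la) \neq 0$, every $\g$-module with generalized central character $\chi_\la$ is a $U_z$-module. The functor
$$
\Loc := \cD_z \Lotimes_{U_z} - :D(U_z) \to D(\cD_z)
$$
is left adjoint to $\RG$. Computing with \v{C}ech complexes shows that $\RG \circ \Loc \cong A \Lotimes_U -$, and that the unit of adjunction is induced by $\eta$. We denote it by $\eta$ as well.

\subsection{The splitting theorem}
We can now prove our main result.

\begin{theorem}\label{main}
The following are equivalent for $\la \in \h^*$.
\begin{enumerate}
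\item $\atyp(\la) \leq \df(\lv)$.
\item For some $z \in Z$ with $z(\la) \neq 0$, the morphism $U_z \to \RG(X,\cD_z)$ is split injective in the derived category of $U_z$-bimodules.
\item For some $z \in Z$ with $z(\la) \neq 0$, the unit $\eta:\operatorname{Id} \Rightarrow \RG \circ \Loc$ on $D(U_z)$ has a natural retraction.
\end{enumerate}
If $\df(\lv) = \df(\g)$, then {\rm (2)} and {\rm (3)} hold with $z=1$, and $\eta:U \to A$ is split injective already in $D^+(\cM(G))$.
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{zeros}(2), there is $f \in Z_L$ such that $z := \tr(f)$ does not vanish at $\la$. By Theorem~\ref{transfer}, $\eps \circ f \circ \eta$ is multiplication by $z$. So $z^{-1} \eps \circ f$ is a retraction as in (2). The final assertion follows in the same way from Theorem~\ref{zeros}(3).

To deduce (3) from (2), apply $- \Lotimes_{U_z} M$ to the retraction.

Assume (3). Evaluating the retraction on $U_z$ and taking $H^0$ gives a homomorphism of left modules $\tau:\Gamma(X,\cD) \to U_z$ with $\tau(1)=1$. By naturality, it is also a homomorphism of right modules. Lemma~\ref{kappa} shows that $z^k = \tr(\phi)$ for some $k \geq 0$ and $\phi \in R^{W_L}$. As $z(\la) \neq 0$, (1) follows from Theorem~\ref{zeros}(1).
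\end{proof}

In particular, the full flag supervariety has this property precisely at the typical central characters.

\subsection{Descent}
Let $\cW := \Loc \circ \RG$. This is a comonad on $D(\cD_z)$, with comultiplication $\Loc\eta\,\RG$. It is the analog of the Weyl comonad of \cite{BN}. A {\em descent datum} is a $\cW$-comodule, that is, an object $\cF$ of $D(\cD_z)$ with a counital and coassociative morphism $\delta:\cF \to \cW\cF$. Since we have a retraction, no higher coherence data will be needed. The argument below is the standard one for separable functors.

\begin{theorem}\label{descent}
Suppose that $\atyp(\la) \leq \df(\lv)$, and choose $z$ as in Theorem~\ref{main}(3). Then
$$
M \mapsto (\Loc M, \Loc \eta_M)
$$
is an equivalence between $D(U_z)$ and the category of descent data. If $\df(\lv) = \df(\g)$, this describes the derived category of all $\g$-modules.
\end{theorem}

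\begin{proof}
Let $r$ be the retraction of $\eta$. The functor $\Loc$ reflects isomorphisms, because every morphism $g$ is a retract of $\RG \Loc g$. By Beck's theorem \cite[\S VI.7]{M}, it is enough to show for each descent datum $(\cF,\delta)$ that the pair
$$
a := \eta_{\RG\cF},\quad b := \RG\delta\ :\ \RG\cF \rightrightarrows \RG\cW\cF
$$
has an equalizer that is preserved by $\Loc$.

Write $r_0 := r_{\RG\cF}$ and $r_1 := r_{\RG\cW\cF}$, so that $r_0 a = 1$. Using the naturality of $r$, the coassociativity of $\delta$, then naturality once more, we have that
$$
b\, r_0\, b = r_1 \circ \RG(\cW\delta \circ \delta) = r_1 \circ \RG(\Loc a \circ \delta) = a\, r_0\, b.
$$
Hence, $r_0 b$ is an idempotent. It splits, as $D(U_z)$ has countable direct sums. The identities $r_0a=1$ and $br_0b = ar_0b$ exhibit its image as a split equalizer of $a$ and $b$, and split equalizers are preserved by every functor.
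\end{proof}

The complex $\Loc M$ may be unbounded below even when $M$ is a module, since $U(\n)$ usually has infinite global dimension. However, only a bounded part of it is needed to recover $M$.

\begin{corollary}\label{bounded}
For $z$ as in Theorem~\ref{descent} and $U_z$-modules $M, M'$, the following hold.
\begin{enumerate}
\item The map $\Ext^i_{U}(M,M') \to \Hom_{D(\cD_z)}(\Loc M, \Loc M'[i])$ is split injective for all $i$.
\item $M$ is a direct summand of $\RG(\cF)$ for a complex $\cF$ with cohomology in degrees $-d,\dots,0$. If $M$ is finitely generated over $U$, these cohomology sheaves are coherent over $\cD$.
\end{enumerate}
\end{corollary}

\begin{proof}
By adjunction, the map in (1) is composition with $\eta_{M'}$, which is split injective.

For (2), let $\cF := \tau_{\geq -d} \Loc M$. The complex $\RG(\tau_{<-d}\Loc M)$ is concentrated in negative degrees, so it has no non-zero morphisms to $M$. Hence, the retraction $\RG \Loc M \to M$ factors through $\RG(\cF)$. For coherence, resolve $M$ by free $U$-modules of finite rank.
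\end{proof}

\subsection{\boldmath Ordinary $\cD$-modules}
The geometric side of Theorem~\ref{descent} can be described without supergeometry. Let $G_\0$, $L_\0$ and $N_\0$ be the underlying algebraic groups, and $Y_\0 := G_\0/N_\0$. The group $L_\0$ acts on $Y_\0$ on the right.

\begin{lemma}\label{ordinary}
The category of quasi-coherent $\cD$-modules is equivalent to the category of quasi-coherent $\cD_{Y_\0} \otimes U(\lv)$-modules with a compatible $L_\0$-action whose derivative is the diagonal action of $\lv_\0$.
\end{lemma}

\begin{proof}
By descent along the torsor $Y := G/N \to X$, a $\cD$-module is the same as a weakly $L$-equivariant $\cD_Y$-module. The restriction of this torsor to the underlying variety of $X$ is $Y' = Y_\0 \times^{L_\0} L$. The closed embedding $Y' \hookrightarrow Y$ is $L$-equivariant and is an isomorphism on underlying varieties. So pull-back along it is an equivalence on $\cD$-modules \cite{P1}, and hence on weakly $L$-equivariant $\cD$-modules. Now pull back to $Y_\0 \times L$ and take $L$-invariants.
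\end{proof}

\begin{example}
Let $\g$ be basic, and choose $P$ so that the roots of $\lv$ are $\pm\beta_1,\dots,\pm\beta_r$ for an iso-set $\{\beta_1,\dots,\beta_r\}$. Then $L_\0$ is a maximal torus and $Y_\0$ is the basic affine space of $G_\0$. A $\cD$-module is a $\mathbb{Z}/2$-graded weakly $L_\0$-equivariant $\cD_{Y_\0}$-module, together with odd $\cD_{Y_\0}$-linear endomorphisms $x_i, y_i$ of weights $\beta_i, -\beta_i$. The bracket $[x_i,y_i]$ is the monodromy operator attached to the coroot of $\beta_i$, and all other brackets of these endomorphisms vanish. By Theorem~\ref{descent}, complexes of $\g$-modules with a given central character of atypicality at most $r$ are descent data on complexes of such objects.
\end{example}

\subsection{Applications}
Our first application extends the injectivity of the Harish-Chandra homomorphism to higher degrees. Here, $G$ and $L$ act on their enveloping algebras by the adjoint action.

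\begin{corollary}
If $\df(\lv) = \df(\g)$, the Harish-Chandra homomorphism
$$
H^*(G,U(\g)) \longrightarrow H^*(P,U/\n U) = H^*(L,U(\lv))
$$
is split injective.
\end{corollary}

\begin{proof}
The arrow is $H^*(G,\eta)$, so Theorem~\ref{main} applies. For the equality, compute with the cochain complex of the pair $(\p,\lv_\0)$. The eigenvalues of $\zeta$ are negative on $\n^*$ and non-positive on $U/\n U$, where the zero eigenspace is $U(\lv)$. So this complex is the cochain complex of $(\lv,\lv_\0)$ with coefficients in $U(\lv)$.
\end{proof}

There is also a commutative version, concerning the Grothendieck-Springer map $\pi:G \times_P (\g/\n)^* \to \g^*$. Its purely even counterpart on $\g_\1$ is studied in \cite{SSn}.

\begin{corollary}
If $\df(\lv) = \df(\g)$, the morphism $\cO_{\g^*} \to \mathrm{R}\pi_* \cO$ is split injective in the $G$-equivariant derived category.
\end{corollary}

\begin{proof}
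The morphism in question is $S(\g) \to \RInd S(\g/\n)$. Repeating the construction (\ref{epsdef}) with $\gr C$ in place of $C$ gives $\gr\eps:\RInd S(\g/\n) \to S(\g)$. Take $f$ of degree $e$ with $\tr(f) = 1$, as in Theorem~\ref{zeros}(3), and let $\gr f \in S^e(\g/\n)$ be its symbol. The proof of Lemma~\ref{degree} computes $\eps(f)$ inside $C_{\leq 0}$, and the quotient map $C_{\leq 0} \to \gr_0 C$ is the identity on $C^0_{\leq 0} = \CC$. Hence, $(\gr\eps)(\gr f) = \eps(f) = 1$, and $\gr\eps \circ \gr f$ is the desired retraction.
\end{proof}

Finally, we return to the type C blocks of \cite{BD}. The weight attached there to $(b_1,\dots,b_n) \in \mathbb{Z}^n$ has coordinates $b_i-\frac12$. Its atypicality $r$ is the largest number of disjoint pairs $\{i,j\}$ with $b_i+b_j=1$. Let $X$ be the flag supervariety of $Q_n$ with Levi subgroup $(Q_2)^r \times (Q_1)^{n-2r}$. By Corollary~\ref{bounded}, every module in the corresponding block is a direct summand of the derived global sections of a bounded complex with coherent cohomology on $X$. By Theorem~\ref{descent}, it is determined functorially by its descent datum. By Theorem~\ref{main}, no Levi subgroup of smaller defect gives a natural splitting near this central character. The same statements apply to the blocks of types A and B, and to modules outside of category $\cO$.

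\end{document}
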